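\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dHel}{\mathrm{d}_{\mathrm{Hel}}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{tv}}}
\newcommand{\dProk}{\mathrm{d}_{\mathrm{Prok}}}
\newcommand{\dWas}{\mathrm{d}_{\mathrm{Was}(p)}}
\newcommand{\mupost}{\mu_{\mathrm{post}}}
\newcommand{\muprio}{\mu_{\mathrm{prior}}}

\title{On well-posedness of Bayesian inverse problems\\ by rejection sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

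\begin{document}
\maketitle

\begin{abstract}
A theorem of Latz [SIAM/ASA J. Uncertain. Quantif. 8, pp. 451--482] states that a Bayesian inverse problem is weakly, Hellinger, and total variation well-posed if its likelihood is positive, continuous in the data, and dominated by a prior-integrable function. We derive this theorem, under its original assumptions, from one observation: a rejection sampler for the posterior stops after finitely many strict comparisons, so a sufficiently small change of the data leaves its output unchanged. The proof needs neither the continuity of the model evidence nor the convergence of densities in a function space. The same sampler gives Latz's theorem on Wasserstein well-posedness without results from optimal transport.
\end{abstract}

\section{Introduction}

In an inverse problem, the parameter of a mathematical model is inferred from noisy observations. Such an inference is of little use if it reacts violently to the noise. Following Hadamard \cite{Hadamard}, one therefore asks for \emph{well-posedness}: there should be exactly one solution, and it should vary continuously with the data.

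In the Bayesian approach, the solution is the posterior measure. Stuart \cite{Stuart} and Dashti and Stuart \cite{DashtiStuart} have given conditions under which it is locally Lipschitz in the data with respect to the Hellinger distance. Lasanen \cite{Lasanen} has studied the continuity of posterior probabilities of Borel sets, and Dolera and Mainini \cite{DoleraMainini} uniform continuity. For perturbation bounds, we refer to Sprungk \cite{Sprungk} and to Cvetkovi\'c and Lie \cite{CvetkovicLie}; for a recent elementary account of weak stability with Gaussian priors, to Gimperlein and Oberguggenberger \cite{GO}.

Our subject is the main theorem of Latz \cite[\S3.4]{Latz}; see also \cite{LatzReview}. It gives continuity of the posterior in three metrics and asks for no regularity of the underlying model beyond measurability. The posterior density is a quotient of likelihood and model evidence. The proofs known to us pass to the limit under an integral, and then show that the convergence survives the division by the evidence. However, one can \emph{sample} from a posterior without knowing the evidence, and the stability of the sampler is a statement about finitely many real numbers. Building on this, we make three contributions:
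\begin{enumerate}
\item All posteriors are realised on one probability space, such that the posterior sample is almost surely \emph{constant} near any given data set.
\item Weak, Hellinger, and total variation well-posedness are read off from this fact, in the full generality of \cite{Latz}.
\item Wasserstein$(p)$ well-posedness \cite[\S3.5]{Latz} is obtained from the same construction.
\end{enumerate}

The tools are not new. Rejection sampling is due to von Neumann \cite{vonNeumann}; for its Bayesian use, see Smith and Gelfand \cite{SmithGelfand}. Running it for several targets with shared random numbers is known as \emph{correlated sampling}, which goes back to Broder \cite{Broder}, Kleinberg and Tardos \cite{KleinbergTardos}, and Holenstein \cite{Holenstein}; see \cite{Bavarian}. Couplings in which a sequence eventually equals its limit are discussed by Thorisson \cite{Thorisson}. There, they are obtained from the convergence of the normalised densities, which is the step that we bypass. We claim only the use of these ideas to prove well-posedness, for which we know no earlier source.

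We fix the setting in Section~\ref{sec:setting}. Section~\ref{sec:main} contains the theorems, the sampler, and a comparison with other proofs. We illustrate the argument for Gaussian noise in Section~\ref{sec:gauss} and close with Section~\ref{sec:concl}. Appendix~\ref{app:cond} relates Bayes' formula to conditioning, and Appendix~\ref{app:proofs} holds the proofs.

\section{The Bayesian approach and well-posedness}\label{sec:setting}

\subsection{Bayesian inverse problem}
We adopt the setting of \cite{Latz}. The \emph{data space} $Y$ is a separable Banach space with a $\sigma$-finite Borel measure $\nu_Y$. The \emph{parameter space} $X$ is a Borel subset of a separable, completely metrisable topological vector space, and $\mathcal{B}X$ is its Borel $\sigma$-algebra. We write $\Prob(X)$ for the probability measures on $X$, fix a \emph{prior} $\muprio\in\Prob(X)$, and set $\Prob(X,\muprio):=\{\mu\in\Prob(X):\mu\ll\muprio\}$.

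The \emph{likelihood} $L(\cdot|\theta)$ is a fixed version of the $\nu_Y$-density of the data given the parameter $\theta$. For $y\in Y$, the Bayesian inverse problem asks for the probability measure $\mupost^y$ with
\begin{equation}\tag{BIP}\label{BIP}
\mupost^y(B)=\frac{1}{Z(y)}\int_B L(y|\cdot)\,\dd\muprio\quad(B\in\mathcal{B}X),
\qquad Z(y):=\int_X L(y|\cdot)\,\dd\muprio .
\end{equation}
This measure is the \emph{posterior}, and $Z(y)$ is the \emph{model evidence}.

\subsection{Concepts of well-posedness}
Fix a metric that induces the topology of $X$, and let $B^\varepsilon$ be the open $\varepsilon$-neighbourhood of $B$. The Prokhorov, total variation, and Hellinger distances are given by
\begin{align*}
\dProk(\mu,\mu')&:=\inf\{\varepsilon>0:\mu(B)\le\mu'(B^\varepsilon)+\varepsilon\text{ for all }B\in\mathcal{B}X\},\\
\dtv(\mu,\mu')&:=\sup_{B\in\mathcal{B}X}|\mu(B)-\mu'(B)|,\\
\dHel(\mu,\mu')^2&:=\frac12\int\big(\sqrt{\rho}-\sqrt{\rho'}\big)^2\,\dd\muprio=1-\int\sqrt{\rho\rho'}\,\dd\muprio .
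\end{align*}
In the last line, $\mu$ and $\mu'$ have the $\muprio$-densities $\rho$ and $\rho'$.

\begin{definition}[Latz \cite{Latz}]
Given a set $\mathrm{P}\subseteq\Prob(X)$ with a metric $d$, we call \eqref{BIP} \emph{$(\mathrm{P},d)$-well-posed} if
\begin{enumerate}
\item it has a solution $\mupost^y\in\mathrm{P}$ for each $y\in Y$ \emph{(existence)},
\item it has no other solution in $\mathrm{P}$ \emph{(uniqueness)}, and
\item the map $y\mapsto\mupost^y$ from $Y$ to $(\mathrm{P},d)$ is continuous \emph{(stability)}.
\end{enumerate}
The choices $(\Prob(X),\dProk)$, $(\Prob(X,\muprio),\dHel)$, and $(\Prob(X),\dtv)$ give \emph{weak}, \emph{Hellinger}, and \emph{total variation} well-posedness, respectively.
\end{definition}

\section{Well-posedness by sampling}\label{sec:main}

\subsection{Hellinger, total variation, and weak well-posedness}
The hypotheses are those of \cite[\S3.4]{Latz}.

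\begin{assumptions}
For $\muprio$-almost all $\theta\in X$ and all $y\in Y$:
\begin{itemize}
\item[(A1)] $L(y|\theta)>0$, and $L(\cdot|\theta)$ is a probability density;
\item[(A2)] $L(y|\cdot)$ is $\muprio$-integrable;
\item[(A3)] $L(y|\theta)\le g(\theta)$, where $g\in\mathbf{L}^1(X,\muprio)$ does not depend on $y$;
\item[(A4)] $L(\cdot|\theta)$ is a continuous function on $Y$.
\end{itemize}
\end{assumptions}

It makes no difference whether the null set in (A3) may depend on $y$: by (A4), the bound extends from a countable dense subset to all of $Y$. From now on, $\theta$ ranges over a fixed Borel set of full prior measure on which the assumptions hold.

\begin{theorem}[Latz]\label{thm:main}
Under (A1)--(A4), the problem \eqref{BIP} is well-posed in the weak, the Hellinger, and the total variation sense.
\end{theorem}

To prove this, we throw random points under the graph of $g$. The region
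\[
S:=\{(\theta,u):0<u<g(\theta)\}
\]
has mass $c:=\int g\,\dd\muprio\in(0,\infty)$ under the product of $\muprio$ and the Lebesgue measure. Let $(\theta_1,u_1),(\theta_2,u_2),\dots$ be independent draws from this product measure, restricted to $S$ and divided by $c$. For each $y\in Y$, we select the first point under the graph of $L(y|\cdot)$:
\begin{equation}\label{eq:sampler}
N(y):=\inf\{k\ge1:u_k<L(y|\theta_k)\},\qquad T(y):=\theta_{N(y)} .
\end{equation}
Here $\inf\emptyset=\infty$, and $\theta_\infty\in X$ is an arbitrary fixed point. This is rejection sampling, with \emph{the same draws for all data sets}.

\begin{lemma}\label{lem:sampler}
Assume (A1)--(A4) and fix $y\in Y$. Then
\begin{itemize}
\item[(a)] $N(y)$ is almost surely finite and $T(y)\sim\mupost^y$;
\item[(b)] almost surely, $N$ and hence $T$ are constant on a (random) neighbourhood of $y$.
\end{itemize}
\end{lemma}

Part (a) is the textbook correctness of the sampler, a geometric series. Part (b) holds because finitely many strict inequalities between continuous functions define an open set. By the lemma, posteriors for nearby data have samples that coincide with high probability. This is stability in total variation, which in turn controls the other two distances.

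Each assumption has a visible role. By (A2) and (A3), the sampler can be set up. By (A1), it stops. By (A4), its decisions persist when the data is perturbed.

\subsection{Wasserstein$(p)$ well-posedness}
Let $p\in[1,\infty)$ and let the topology of $X$ come from a norm $\|\cdot\|_X$. On the set $\Prob_p(X)$ of probability measures with finite $p$-th moment, we have the metric
\[
\dWas(\mu,\mu'):=\inf\big\{(\EE\|\xi-\xi'\|_X^p)^{1/p}:\xi\sim\mu,\ \xi'\sim\mu'\big\}.
\]
In \cite[\S3.5]{Latz}, one more hypothesis is made.

\begin{assumptions}
For $\muprio$-almost all $\theta\in X$ and all $y\in Y$:
\begin{itemize}
\item[(A5)] $\|\theta\|_X^p\,L(y|\theta)\le g'(\theta)$, where $g'\in\mathbf{L}^1(X,\muprio)$ does not depend on $y$.
\end{itemize}
\end{assumptions}

\begin{theorem}[Latz]\label{thm:wass}
Under (A1)--(A5), the problem \eqref{BIP} is $(\Prob_p(X),\dWas)$-well-posed.
\end{theorem}

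The proof in \cite{Latz} relies on the characterisation of Wasserstein convergence by weak convergence and convergence of moments \cite[Theorem 6.9]{Villani}. We do not need it, since \eqref{eq:sampler} already supplies a coupling that can be inserted into the definition of $\dWas$.

\subsection{Comparison with the analytic proofs}
Latz proves Theorem~\ref{thm:main} in four steps. Dominated convergence gives the continuity of $Z$ and of $y\mapsto L(y|\cdot)\in\mathbf{L}^1$. This is transferred to $y\mapsto L(y|\cdot)^{1/2}\in\mathbf{L}^2$. An $\varepsilon$--$\delta$ estimate handles the product with $Z^{-1/2}$. Finally, the metrics are compared.

The simplest alternative that we know, and which we regard as folklore, also has four steps. For $y_n\to y$, dominated convergence gives $Z(y_n)\to Z(y)$. Hence, the posterior densities converge pointwise. Scheff\'e's lemma \cite{Scheffe}, whose proof is a second dominated convergence argument, turns this into convergence in total variation. Finally, the metrics are compared.

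We keep only the comparison of metrics. The first three steps of either proof are replaced by the remark that the sampler makes finitely many strict comparisons. We never compare the evidences of two data sets, and we use neither the dominated convergence theorem nor Scheff\'e's lemma. To pass to the limit $y_n\to y$, we need only that events decreasing to a null set have probabilities tending to zero.

The price is an auxiliary independent sequence. Our proof is much shorter than that in \cite{Latz}, but we do not claim that it takes fewer lines than the folklore argument with Scheff\'e's lemma quoted. The simplification over that argument is that a limit of quotients of integrals gives way to a finite list of inequalities. In addition, we obtain the pathwise statement in Lemma~\ref{lem:sampler}(b) and the coupling for Theorem~\ref{thm:wass}.

\begin{remark}
The sampler also suggests a short deterministic proof. Let $y,z\in Y$, and let $\underline{L}$ and $\overline{L}$ be the pointwise minimum and maximum of $L(y|\cdot)$ and $L(z|\cdot)$. Almost surely, $N(y)=N(z)$ holds exactly when the first point under $\overline{L}$ also lies under $\underline{L}$. As in \cite{Broder}, the probability of this event is $\int r\,\dd\muprio$, where $r:=\underline{L}/\int\overline{L}\,\dd\muprio$. One may now forget the sampler. The function $r$ lies below both posterior densities, so for every $B\in\mathcal{B}X$,
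\[
\mupost^y(B)-\mupost^z(B)\le\int_B\Big(\frac{L(y|\cdot)}{Z(y)}-r\Big)\dd\muprio
\le 1-\int r\,\dd\muprio\le\frac{1}{Z(y)}\int(\overline{L}-\underline{L})\,\dd\muprio .
\]
The right-hand side tends to $0$ as $z\to y$, by a single use of dominated convergence.
\end{remark}

\section{Illustration: additive Gaussian noise}\label{sec:gauss}
Let $Y=\mathbb{R}^m$, let $\mathcal{G}:X\to Y$ be measurable, and let $\Gamma\in\mathbb{R}^{m\times m}$ be symmetric positive definite. Observing $\mathcal{G}(\theta)$ with additive $\mathrm{N}(0,\Gamma)$ noise leads to
\[
L(y|\theta)=c\,\exp\Big(-\tfrac12\big\|\Gamma^{-1/2}(y-\mathcal{G}(\theta))\big\|^2\Big),\qquad c=\det(2\pi\Gamma)^{-1/2}.
\]
As noted in \cite[\S5]{Latz}, (A1)--(A4) hold with $g\equiv c$ for every prior. The $\theta_k$ are then prior samples, and the $u_k$ are uniform on $(0,c)$. The $k$-th point lies under the graph of $L(y|\cdot)$ exactly when $y$ belongs to the open ellipsoid
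\[
D_k:=\big\{z\in Y:\|\Gamma^{-1/2}(z-\mathcal{G}(\theta_k))\|^2<2\log(c/u_k)\big\}.
\]
Thus, we drop ellipsoids $D_1,D_2,\dots$ with labels $\theta_1,\theta_2,\dots$ onto the data space, and $T(y)$ is the label of the first one that covers $y$. Almost surely, a given $y$ is covered eventually and lies on none of the boundaries. All data sets close enough to $y$ then receive the same label. The model $\mathcal{G}$ determines only the centres of the ellipsoids, which explains why its regularity is irrelevant.

The map $T$ can jump at the boundaries. Accordingly, the null set in Lemma~\ref{lem:sampler}(b) depends on $y$. This does no harm, since stability is checked at one data set at a time.

\section{Conclusions}\label{sec:concl}
The assumptions of Latz's theorem allow one rejection sampler to serve all data sets. Its output is almost surely constant near any given data set, and weak, Hellinger, and total variation well-posedness follow. With the moment assumption (A5), so does Wasserstein$(p)$ well-posedness. We have not addressed the separate Kullback--Leibler result in \cite[\S4]{Latz}. It needs a further assumption on the log-likelihood, and that divergence is not controlled by the probability that two samples differ.

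\appendix

\section{Conditional probability}\label{app:cond}
For completeness, we recall the standard reason why, under (A1)--(A4), the solution of \eqref{BIP} is the conditional distribution of the parameter given the data. Appendix~\ref{app:proofs} does not depend on this.

The likelihood is jointly measurable. Indeed, it is the pointwise limit of $L(q_n(y)|\theta)$, where $q_n(y)$ is the first member of a fixed dense sequence in $Y$ at distance less than $1/n$ from $y$. By Tonelli's theorem, $(y,B)\mapsto\mupost^y(B)$ is a Markov kernel, and the joint law of parameter and data gives a Borel rectangle $B\times C$ the mass
\[
\int_B\int_C L(y|\theta)\,\nu_Y(\dd y)\,\muprio(\dd\theta)=\int_C\mupost^y(B)\,Z(y)\,\nu_Y(\dd y).
\]
The case $B=X$ shows that $Z\,\dd\nu_Y$ is the law of the data. Hence, the display is the defining identity of a regular conditional distribution. Any other kernel with this property agrees with $\mupost^y$, for almost all data $y$, on a countable $\cap$-stable generator of $\mathcal{B}X$, and therefore on $\mathcal{B}X$.

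\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (A1) and (A2), $Z(y)$ is the integral of a strictly positive integrable function, so $0<Z(y)<\infty$. Hence, \eqref{BIP} defines exactly one probability measure, and it lies in $\Prob(X,\muprio)$.

Let $y_n\to y$. By Lemma~\ref{lem:sampler}(b), the events $E_n:=\bigcup_{m\ge n}\{N(y_m)\neq N(y)\}$ decrease to a null set. Outside $E_n$, we have $T(y_n)=T(y)$. Thus, by Lemma~\ref{lem:sampler}(a),
\[
\dtv(\mupost^{y_n},\mupost^y)=\sup_{B\in\mathcal{B}X}\big|\PP(T(y_n)\in B)-\PP(T(y)\in B)\big|\le\PP(E_n)\longrightarrow0 .
\]
The other two distances tend to $0$ by two standard bounds (cf.\ \cite{GibbsSu}). First, $\dProk\le\dtv$, because $B\subseteq B^\varepsilon$. Second, for measures $\mu,\mu'$ with $\muprio$-densities $\rho,\rho'$,
\[
\dHel(\mu,\mu')^2\le1-\int\min\{\rho,\rho'\}\,\dd\muprio=\mu(\rho>\rho')-\mu'(\rho>\rho')\le\dtv(\mu,\mu').\qedhere
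\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sampler}]
(a) Let $B\in\mathcal{B}X$. Since $L(y|\cdot)\le g$, the event $\{\theta_k\in B,\ u_k<L(y|\theta_k)\}$ has probability $c^{-1}\int_BL(y|\cdot)\,\dd\muprio$. By independence and $Z(y)>0$,
\[
\PP\big(N(y)<\infty,\ T(y)\in B\big)=\sum_{k=1}^\infty\Big(1-\frac{Z(y)}{c}\Big)^{k-1}\,\frac1c\int_BL(y|\cdot)\,\dd\muprio=\mupost^y(B).
\]
The choice $B=X$ gives $\PP(N(y)<\infty)=1$, and (a) follows.

(b) Given $\theta_k$, the variable $u_k$ is uniform on an interval, so a tie $u_k=L(y|\theta_k)$ has probability $0$. Hence, almost surely, $n:=N(y)$ is finite and
\[
u_k>L(y|\theta_k)\quad(1\le k<n),\qquad u_n<L(y|\theta_n).
\]
Fix such an outcome. By (A4), these $n$ strict inequalities remain true when $y$ is replaced by any $z$ in some neighbourhood of $y$. For all such $z$, we have $N(z)=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wass}]
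The $p$-th moment of $\mupost^y$ is at most $Z(y)^{-1}\int g'\,\dd\muprio$, so the unique solution of \eqref{BIP} lies in $\Prob_p(X)$. For stability, discard the null set in (A5) and replace $g(\theta)$ by $\min\{g(\theta),g'(\theta)/\|\theta\|_X^p\}$ for $\theta\ne0$. Then (A3) still holds, and the sampler built from the new $g$ satisfies
\[
\EE\|\theta_1\|_X^p=\frac1c\int\|\theta\|_X^p\,g(\theta)\,\muprio(\dd\theta)\le\frac1c\int g'\,\dd\muprio<\infty .
\]

Let $y_n\to y$ and $\ell(\theta):=\inf_nL(y_n|\theta)$. The numbers $L(y_n|\theta)$ are positive and have the positive limit $L(y|\theta)$, so $0<\ell\le L(y|\cdot)$. Therefore, $M:=\inf\{k\ge1:u_k<\ell(\theta_k)\}$ is a geometric random variable with finite mean, and it bounds $N(y)$ and every $N(y_n)$. Hence, almost surely,
\[
\|T(y_n)-T(y)\|_X^p\le2^p\sum_{k=1}^\infty\mathbf{1}_{\{M\ge k\}}\|\theta_k\|_X^p\qquad(n\in\mathbb{N}).
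\]
The event $\{M\ge k\}$ depends only on the first $k-1$ draws. So, as in Wald's identity, the right-hand side has the finite mean $2^p\,\EE[M]\,\EE\|\theta_1\|_X^p$. By Lemma~\ref{lem:sampler}(b), the left-hand side is almost surely $0$ for all large $n$. Lemma~\ref{lem:sampler}(a) and dominated convergence now give
\[
\dWas(\mupost^{y_n},\mupost^y)^p\le\EE\|T(y_n)-T(y)\|_X^p\longrightarrow0 .\qedhere
\]
\end{proof}

\end{document}
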